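\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A necessary and sufficient condition for the Dicke burst of dipole-coupled two-level atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $N$ fully inverted, dipole-coupled two-level atoms of linewidth $\gamma$ emit a Dicke burst, i.e., reach an emission rate of order $N^2\gamma$ within a time of order $\ln N/(N\gamma)$. No symmetry is assumed, and the interaction may exceed the collective decay rate $N\gamma$ by any fixed factor. We prove from the full master equation that the burst occurs if and only if some single-excitation eigenmode has a linewidth proportional to $N$. The same single-excitation problem fixes the time of onset to within a constant multiple of $1/(N\gamma)$. With the renormalized dipole-dipole interaction, every arrangement of atoms in a bounded region satisfies the criterion. With the bare $r^{-3}$ interaction, so does a cubic crystal filling a subwavelength sphere, although the coupling between neighboring atoms is then much larger than $N\gamma$. Along a waveguide the burst survives arbitrary disorder in a sample of fixed length, whereas other arrangements with the same decay matrix have no Dicke burst.
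\end{abstract}
\maketitle

\section{Introduction}

Dicke showed that $N$ inverted atoms which couple identically to the radiation field emit a pulse whose height grows as $N^2$~\cite{Dicke}. In free space, identical coupling requires a sample smaller than the wavelength. The dipole-dipole interaction is then stronger than the collective decay, and it destroys the permutation symmetry on which Dicke's solution rests~\cite{FHM,FH,Gross}.

Does the $N^2$ law survive? Brooke, Marzlin, Cresser, and Sanders~\cite{Brooke} studied this question with a renormalized master equation for the near-Dicke limit. For a line of atoms they compared the norm of the interaction Hamiltonian with Dicke's peak rate, and concluded that the interaction loses importance as $N$ grows. Their argument is an estimate of timescales and does not bound the emitted intensity.

Later work has approached the question from several sides. With permutation symmetry, the large-$N$ pulse is known rigorously~\cite{Malz} and there is a scaling theory for local decoherence~\cite{Bassler}. Quadratic rates have also been derived for a kinetically constrained collective jump operator~\cite{Winter}. For general arrangements there are exact criteria for the intensity to increase at $t=0$~\cite{Masson,Robicheaux}, but they do not give the height of the peak. Mok \emph{et al.}~\cite{Mok} and Rusconi \emph{et al.}~\cite{Rusconi} found how the emission rate scales when it is maximized over all atomic states. That maximum does not depend on the Hamiltonian, and Ref.~\cite{Rusconi} leaves open whether an inverted sample ever reaches it. Evidence on the peak that is actually reached comes from cumulant expansions without the Hamiltonian~\cite{Holzinger} and from semiclassical simulations~\cite{Zhang}.

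Here we prove a necessary and sufficient condition for a Dicke burst, valid for interactions of any strength that is $O(N\gamma)$ in the norm specified below. It involves only the eigenvalues of an $N\times N$ matrix. To our knowledge, this gives the first rigorous lower bound of order $N^2$ on the emission from an inverted sample with strong, symmetry-breaking dipole-dipole interactions.

The picture of an inverted medium as a linear amplifier of quantum noise is old~\cite{Glauber,Polder}, and linear stability analysis has been applied to inverted spin ensembles~\cite{Julsgaard}. What has to be proved is that amplification continues until a fixed fraction of the atoms has decayed, even when individual pairs of atoms are strongly coupled. Our strategy follows the passage from linear to nonlinear instability in kinetic theory~\cite{Guo}, combined with the principle that a quantum amplifier must emit noise~\cite{Caves}.

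Section~\ref{sec:model} defines the model and Sec.~\ref{sec:criterion} states the criterion. In Sec.~\ref{sec:emission} we apply it to the renormalized interaction, to a crystalline sphere, and to waveguides. The criterion is proved in Appendices~\ref{app:linear} and~\ref{app:main}. Appendix~\ref{app:dipole} contains the estimates for point dipoles.

\section{Master equation for $N$ two-level atoms}
\label{sec:model}

Let $\sigma_n$ be the lowering operator of atom $n$. \emph{We measure all rates in units of $N\gamma$ and all times in units of $1/(N\gamma)$.} In the rotating frame the master equation is~\cite{Lehmberg}
\begin{equation}
\dot\rho=\cL\rho=-i\sum_{n,m}J_{nm}[\sigma_n^\dagger\sigma_m,\rho]
+\sum_{n,m}\Gamma_{nm}\Big(\sigma_m\rho\sigma_n^\dagger-\tfrac12\{\sigma_n^\dagger\sigma_m,\rho\}\Big),
\label{eq:me}
\end{equation}
where, for identical atoms,
\begin{equation}
\Gamma\ge0,\qquad \Gamma_{nn}=1/N,\qquad J=J^\dagger,\qquad J_{nn}=0 .
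\label{eq:cond}
\end{equation}
The atoms start in the fully inverted state $\ket{{\Uparrow}}$, and the photon emission rate is
\begin{equation}
R(t)=\sum_{n,m}\Gamma_{nm}\tr[\sigma_n^\dagger\sigma_m\rho(t)] .
\end{equation}
Since $\tr\Gamma=1$, we have $R(0)=1$ and $R(t)\le N$. In these units Dicke's $N^2$ law reads $\max_tR\propto N$.

For point dipoles in free space, aligned along the $z$ axis,
\begin{equation}
J_{nm}=\frac{3}{4N}\left[(\eta-1)\frac{\cos\xi}{\xi}+(1-3\eta)\left(\frac{\sin\xi}{\xi^2}+\frac{\cos\xi}{\xi^3}\right)\right],
\qquad \Gamma_{nm}=\frac{1+O(\xi^2)}{N}.
\label{eq:free}
\end{equation}
Here $\xi=k_0|\bm r_n-\bm r_m|$, $k_0$ is the resonant wavenumber, and $\eta$ is the squared cosine of the angle between $\bm r_n-\bm r_m$ and the dipoles.

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The strength of the interaction is measured by
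\begin{equation}
\|J\|_4=\max_{f\neq0}\frac{\|Jf\|_4}{\|f\|_4},\qquad \|f\|_4^4=\sum_n|f_n|^4 .
\end{equation}
This lies between $\|J\|$ and $\max_n\sum_m|J_{nm}|$. Unlike the row sum, it has no logarithmic divergence for the $r^{-3}$ interaction. In Appendix~\ref{app:dipole} we show that any configuration of point dipoles with separations at least $d$ obeys
\begin{equation}
\|J\|_4\le C\,(\nu^{-1}+\nu^{-1/3}),\qquad \nu=N(k_0d)^3,
\label{eq:CZ}
\end{equation}
with an absolute constant $C$. Thus $\|J\|_4$ stays bounded as $N\to\infty$ for any sample of fixed size $L$, ordered or not, in which $d$ is of order $LN^{-1/3}$.

\section{Criterion for the burst}
\label{sec:criterion}

\subsection{Gain and delay}

Define the matrix $A$, with eigenvalues $\lambda_j$, and the \emph{gain} $g$ by
\begin{equation}
A=\tfrac12\Gamma+iJ,\qquad g=\max_j\re\lambda_j .
\end{equation}
A single excitation evolves with $e^{-At}$, so $2g$ is the largest single-excitation linewidth. By Eq.~\eqref{eq:cond},
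\begin{equation}
\re\lambda_j\ge0,\qquad \sum_j\re\lambda_j=\tfrac12 .
\label{eq:sumrule}
\end{equation}

\begin{theorem}\label{thm:main}
Fix $K\ge1$ and $0<g_0\le\frac12$. There are constants $c,C>0$, depending only on $K$ and $g_0$, such that the following holds for all $N\ge2$ and all couplings that satisfy Eq.~\eqref{eq:cond} and $\|J\|_4\le K$.

(a) Suppose $g\ge g_0$, and let $t_*$ be the first time at which $\|e^{At}\|^2=N$. Then
\begin{align}
R(t)&\ge cN &&\text{for some $t\ge0$ with $t_*-C\le t\le t_*$},\label{eq:lower}\\
R(t)&\le CN e^{-g_0(t_*-t)} &&\text{for all $0\le t\le t_*$},\label{eq:upper}
\end{align}
and
\begin{equation}
\frac{\ln N}{2g}-C\sqrt{\ln N}\le t_*\le\frac{\ln N}{2g}.
\label{eq:delay}
\end{equation}

(b) Suppose $g\le g_0$. Then $R(t)\le Ce^{3g_0t}\ln N$ for all $t\ge0$.
\end{theorem}

We say that a sequence of samples with $N\to\infty$ has a \emph{Dicke burst} if there are constants $c_1,C_1>0$ such that, for all large $N$, $R(t)\ge c_1N$ at some $t\le C_1\ln N$.

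\begin{corollary}\label{cor}
A sequence of samples with bounded $\|J\|_4$ has a Dicke burst if and only if $\liminf_{N\to\infty}g>0$.
\end{corollary}

\begin{proof}
Sufficiency follows from part (a). If $\liminf g=0$, apply part (b) with $g_0=\min\{\frac12,\frac1{6C_1}\}$. Along a subsequence it gives $R(t)\le C\sqrt N\ln N$ for all $t\le C_1\ln N$.
\end{proof}

The proof of Theorem~\ref{thm:main} has three steps. First, the radiating modes of $A$ are spread over the sample, so de-exciting a small fraction of the atoms perturbs them only slightly, whichever atoms are chosen. No assumption on correlations between neighbors is therefore needed. Second, the number of emitted photons is unlikely to be much larger than $\|e^{At}\|^2$. Third, a weak seed is consequently amplified as in the linear theory, and complete positivity forces the unseeded sample to radiate at a comparable rate.

\subsection{Comparison with earlier criteria}

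The estimate of Ref.~\cite{Brooke} favors superradiance when the interaction is weak compared with the collective decay. Theorem~\ref{thm:main} needs no such smallness. The bounds of Refs.~\cite{Mok,Rusconi} and the initial-slope criteria of Refs.~\cite{Masson,Robicheaux} depend on $\Gamma$ alone. Section~\ref{sec:wg} shows that no condition on $\Gamma$ alone can characterize the Dicke burst.

\section{Emission dynamics}
\label{sec:emission}

Friedberg, Hartmann, and Manassah found in semiclassical calculations that inhomogeneous dipolar shifts limit the coherent decay of small samples, including spheres~\cite{FHM,FH}. Coffey and Friedberg found the corresponding effect for three atoms~\cite{Coffey}. We now use Theorem~\ref{thm:main} to decide whether such shifts change the power of $N$.

In the exact Dicke limit, $\Gamma$ is the projector on the uniform vector and $J=0$. Then $g=\frac12$ and $t_*=\ln N$, which is the known delay. More generally, it suffices that the bright mode be close to an eigenvector of $J$, however large $J$ is.

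\begin{lemma}\label{lem:quasi}
Suppose a unit vector $\psi$ and a real $\omega$ satisfy $\|\Gamma-\psi\psi^\dagger\|\le\Delta$ and $\|(J-\omega)\psi\|\le\Delta$, with $\Delta<\frac16$. Then $g\ge\frac12-\frac32\Delta$.
\end{lemma}

\begin{proof}
Let $P=\psi\psi^\dagger$ and $A_0=\frac12P+iPJP+i(1-P)J(1-P)$. This matrix is normal. One of its eigenvalues has real part $\frac12$, and the others are imaginary. Also $\|A-A_0\|\le\frac32\Delta<\frac14$. By the Bauer--Fike theorem~\cite{Bhatia}, every eigenvalue of $A_0+s(A-A_0)$, $0\le s\le1$, lies within $\frac32\Delta$ of the spectrum of $A_0$. By continuity in $s$, one of them stays that close to the eigenvalue with real part $\frac12$.
\end{proof}

This covers the regime of nearly uniform $\Gamma$ and small $\|J\|$. The next two results go beyond it.

\subsection{Renormalized interaction}
\label{sec:ren}

In the model of Ref.~\cite{Brooke}, with $\gamma$ the regularized linewidth, $A$ equals the matrix $\tilde A_{nm}=F(\bm r_n-\bm r_m)/N$ up to an imaginary multiple of the identity, which does not affect $g$. The kernel $F$ is continuous. By the regularized integrals in Appendix~A of that paper, its Fourier transform is a linear combination of
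\begin{equation}
\frac{q_z^2/q^2}{q^4+\Lambda_\parallel^4}
\qquad\text{and}\qquad
\frac{1-q_z^2/q^2}{(q^2-k_0^2-i0)(q^2+\Lambda_\perp^2)},
\label{eq:ren}
\end{equation}
where $\Lambda_\parallel$ and $\Lambda_\perp$ are the two cut-offs.

\begin{theorem}\label{thm:ren}
In the renormalized model, Theorem~\ref{thm:main}(a) applies to every arrangement of $N\geq2$ atoms of diameter at most $L$, with $K$ and $g_0$ depending only on $L$, $k_0$, $\Lambda_\parallel$, and $\Lambda_\perp$.
\end{theorem}

\begin{proof}
The row sums give $\|J\|_4\le\max_{|\bm r|\le L}|F(\bm r)|$. To bound $g$, multiply $F$ by a smooth, compactly supported function that equals one for $|\bm r|\le L$. Each expression in Eq.~\eqref{eq:ren} is a compactly supported distribution plus a function that is $O((1+q)^{-4})$. Convolution with a Schwartz function turns it into a function that is $O((1+q)^{-4})$. Expanding the product in a Fourier series on a large cube therefore gives
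\begin{equation}
F(\bm r)=\sum_{\bm q}c_{\bm q}e^{i\bm q\cdot\bm r}\quad(|\bm r|\le L),
\qquad Z=\sum_{\bm q}|c_{\bm q}|^{4/5}<\infty .
\label{eq:Z}
\end{equation}
Hence $\tilde A=\sum_{\bm q}c_{\bm q}e_{\bm q}e_{\bm q}^\dagger$, with unit vectors $(e_{\bm q})_n=e^{i\bm q\cdot\bm r_n}/\sqrt N$.

We use two standard facts about the singular values $s_j$ of a matrix~\cite{Bhatia}. For $0<p\le1$, Weyl's inequality gives $\sum_j|\lambda_j|^p\le\sum_js_j^p$, and Rotfel'd's inequality states that $\sum_js_j^p$ is subadditive in the matrix. Applied to $\tilde A$ with $p=\frac45$, they give $\sum_j(\re\lambda_j)^{4/5}\le Z$. Equation~\eqref{eq:sumrule} then implies $\frac12\le g^{1/5}Z$, so $g\ge(2Z)^{-5}$.
\end{proof}

Within this model, the $N^2$ law thus holds for every geometry of bounded size, including the line. At fixed $L$, however, the atoms eventually overlap and the model ceases to describe real atoms. The next result uses no cut-off.

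\subsection{Crystalline sphere of point dipoles}

Place an atom at each site of a simple cubic lattice of spacing $d$ inside a sphere of radius $L$ centered on a site. The dipoles have any fixed common direction and interact through Eq.~\eqref{eq:free}. We let $N\to\infty$ at fixed $\kappa=k_0L$. This can be done at fixed $d$ by increasing the wavelength, so the atoms need not overlap.

\begin{theorem}\label{thm:sphere}
There is a $\kappa_0>0$ with the following property. For each $0<\kappa\le\kappa_0$ there are $c(\kappa)>0$ and $N_0(\kappa)$ such that, for $N\ge N_0(\kappa)$, the sphere has $g=\frac12-O(\kappa)$. In physical units, its emission rate exceeds $c(\kappa)N^2\gamma$ at a time $[1+O(\kappa)]\ln N/(N\gamma)$.
\end{theorem}

\begin{proof}
Since $\nu\to4\pi\kappa^3/3$, Eq.~\eqref{eq:CZ} bounds $\|J\|_4$ uniformly in $N$. Appendix~\ref{app:dipole} constructs a vector that satisfies Lemma~\ref{lem:quasi} with $\Delta=O(\kappa)$ for all large $N$. Now apply Theorem~\ref{thm:main}(a) with $g_0=\frac14$.
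\end{proof}

In this sample the coupling between two neighboring atoms exceeds the whole collective decay rate by a factor of order $\kappa^{-3}$, for every $N$. Increasing $N$ does not make the interaction relatively weaker. Nevertheless the exponent of the peak is Dicke's, and so is the delay up to a relative error $O(\kappa)$. The dephasing of Refs.~\cite{FHM,FH} can reduce the peak only by a factor independent of $N$.

\subsection{Atoms along a waveguide}
\label{sec:wg}

For atoms at $x_1\le\dots\le x_N$ along a bidirectional waveguide, $A_{nm}=e^{ik_0|x_n-x_m|}/(2N)$ and $\|J\|_4\le\frac12$. The strength of Bragg backscattering is measured by
\begin{equation}
s_N=\max_{j\le N}\Big|\frac1N\sum_{n\le j}e^{2ik_0x_n}\Big| .
\end{equation}

\begin{theorem}\label{thm:wg}
(a) Theorem~\ref{thm:main}(a) applies to every arrangement with $x_N-x_1\le L$, with constants depending only on $k_0L$.
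(b) A sequence of arrangements with $s_N\to0$ has no Dicke burst.
\end{theorem}

\begin{proof}
(a) After a smooth truncation, $F(x)=\frac12e^{ik_0|x|}$ has Fourier coefficients that are $O((1+|q|)^{-2})$. Thus Eq.~\eqref{eq:Z} holds and the proof of Theorem~\ref{thm:ren} applies.

(b) Write $A=\frac1{2N}+\frac12(G+G^T)$, where $G_{nm}=e^{ik_0(x_n-x_m)}/N$ for $n>m$ and $G_{nm}=0$ otherwise. The entries of $GG^T$ and $G^TG$ have modulus at most $2s_N/N$, and those of $G^p$ at most $1/[N(p-1)!]$. The norms of these matrices are therefore at most $2s_N$ and $1/(p-1)!$, respectively. Every term of $(G+G^T)^p$ other than $G^p$ and $(G^T)^p$ contains a factor $GG^T$ or $G^TG$. Hence
\[
g\le\frac1{2N}+\left[\frac1{(p-1)!}+2s_N\right]^{1/p}.
\]
Letting $N\to\infty$ and then $p\to\infty$ gives $g\to0$, and Corollary~\ref{cor} applies.
\end{proof}

Zhang, Malz, and Rabl observed $N^2$ scaling in simulations with random positions $x_n=\delta_n$ in a fixed interval~\cite{Zhang}. Part (a) proves it for every realization. Now take the $\delta_n$ independent and uniform over half a wavelength, and move atom $n$ to $\delta_n+2\pi n/k_0$. This leaves $\Gamma$ unchanged. But $s_N\to0$ almost surely by the law of large numbers, so the Dicke burst is lost. Any pulse of height $N^2\gamma$ must then come much later than $\ln N/(N\gamma)$, in agreement with the longer delay found in the linearized theory of extended samples~\cite{Polder}.

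\section{Conclusion}

For interactions of order $N\gamma$, the existence of a Dicke burst is decided by the single-excitation spectrum. This replaces the timescale estimate of Ref.~\cite{Brooke} with a theorem. It also shows that, when the gain is bounded below, an inverted sample reaches the maximal emission rate of Refs.~\cite{Mok,Rusconi} up to a constant factor.

The result has limits. The constants are not optimized, and the constant $c$ supplied by the proof is very small when $K$ is large. Theorem~\ref{thm:main}(b) does not exclude a strong pulse at much later times. Lines and planes of bare point dipoles of fixed size have unbounded $\|J\|_4$ and are not covered. Nor do we determine the subquadratic peak of samples that grow at fixed density. For other three-dimensional samples with $\nu$ bounded below, Corollary~\ref{cor} reduces the question to a linear eigenvalue problem.

\appendix

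\section{Properties of the single-excitation propagator}
\label{app:linear}

In Appendices~\ref{app:linear} and~\ref{app:main}, $C$ denotes constants that depend only on $K$ and $g_0$ and may change from line to line. Set
\begin{equation}
\theta=\frac{g_0}{8K},\qquad \epsilon=\frac{\theta g_0}{4},\qquad
a=\max(g,g_0)-\epsilon,\qquad b=\max(g,g_0)+\epsilon .
\end{equation}
Then $\theta\le\frac1{16}$, $a\ge g_0/2$, and $a\theta\ge2\epsilon$. Define
\[
U(t)=e^{At},\qquad u(t)=\|U(t)\|,\qquad B(t)=\Gamma^{1/2}U(t).
\]
Because $A+A^\dagger=\Gamma$,
\begin{equation}
\frac{d}{dt}U^\dagger U=B^\dagger B .
\label{eq:UU}
\end{equation}
Thus $u$ is nondecreasing and $u(t)^2\le e^t$. Also $\|B(t)\|_{\HS}\le u(t)$, since $\tr\Gamma=1$.

\begin{lemma}\label{lem:linear}
(i) For $t\ge0$, $e^{gt}\le u(t)\le e^{gt+3\sqrt t}\le Ce^{bt}$.

(ii) If $g\ge g_0$, then $u(s)\le Ce^{-(g-\epsilon/2)(T-s)}u(T)$ for $0\le s\le T$.

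(iii) If $P_X$ is the coordinate projector on a set $X$ of $k$ atoms, then $\|B(t)P_X\|_{\HS}\le Ce^{bt}(k/N)^\theta$.
\end{lemma}

\begin{proof}
(i) The lower bound is the spectral radius of $U(t)$. For the upper bound we expand in a Schur basis, as in Ref.~\cite{VanLoan}. There $A=D+A'$, with $D$ diagonal and $A'$ strictly upper triangular. For $i<j$ we have $A'_{ij}=\Gamma_{ij}$. Positivity of $\Gamma$ gives $|A'_{ij}|\le w_iw_j$, where $w_i^2=\Gamma_{ii}$ in this basis and $\sum_iw_i^2=1$. In the Dyson series in $A'$, the $(i,j)$ entry of the term of order $p\geq1$ is bounded by
\[
e^{gt}\frac{t^p}{p!}\,w_iw_j\sum_{i_1<\dots<i_{p-1}}w_{i_1}^2\cdots w_{i_{p-1}}^2
\le e^{gt}\frac{t^p\,w_iw_j}{p!\,(p-1)!}.
\]
The matrix with entries $w_iw_j$ has Hilbert--Schmidt norm one. Summing over $p$ gives $u(t)\le e^{gt}(1+te^{2\sqrt t})\le e^{gt+3\sqrt t}$.

(ii) By Eq.~\eqref{eq:sumrule}, at most $1/g_0$ eigenvalues have real part above $g_0/2$. So there is an $\alpha\in(g-\epsilon/2,g)$ whose distance from every $\re\lambda_j$ is at least $h=\epsilon/(4+4/g_0)$. Order the Schur basis so that the eigenvalues with real part below $\alpha$ come first. Then $U$ is block upper triangular, with diagonal blocks $U_-$ and $U_+$. The argument of (i) applies to each block and to either sign of time. For $t\ge0$ it gives
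\[
\|U_-(t)\|\le Ce^{(\alpha-h/2)t},\qquad \|U_+(-t)\|\le Ce^{-\alpha t}.
\]
Writing $U_+(s)=U_+(s-T)U_+(T)$, we obtain $\|U_+(s)\|\le Ce^{-\alpha(T-s)}u(T)$. The block $U_-(s)$ obeys the same bound because $u(T)\ge e^{\alpha T}$. The off-diagonal block is $\int_0^sU_-(s-r)\Gamma_{-+}U_+(r)\,dr$. Its norm is at most
\[
Ce^{-\alpha(T-s)}u(T)\int_0^se^{-h(s-r)/2}dr\le Ce^{-\alpha(T-s)}u(T).
\]

(iii) Let $\varphi(s)=\|\Gamma^{1/2}e^{iJs}P_X\|_{\HS}$, so that $\varphi\le1$. Let $\zeta$ be a circular complex Gaussian vector with covariance $\Gamma$. Since $\Gamma_{nn}=1/N$ in the atomic basis, $\mathbb E\|\zeta\|_4^4=2/N$. By the Cauchy--Schwarz inequality,
\[
\varphi(s)^2=\mathbb E\|P_Xe^{-iJs}\zeta\|^2\le\sqrt k\;\mathbb E\|e^{-iJs}\zeta\|_4^2\le e^{2Ks}\sqrt{2k/N}.
\]
Therefore $\varphi(s)\le\varphi(s)^{4\theta}\le(2k/N)^\theta e^{g_0s/2}$. Duhamel's formula $U(t)=e^{iJt}+\frac12\int_0^tU(t-s)\Gamma e^{iJs}ds$ yields
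\[
\|B(t)P_X\|_{\HS}\le\varphi(t)+\frac12\int_0^tu(t-s)\varphi(s)\,ds .
\]
The claim follows from (i) and $b\ge g_0$.
\end{proof}

\section{Derivation of the criterion}
\label{app:main}

\subsection*{Equations of motion}

Let $Q_n=\sigma_n\sigma_n^\dagger$ be the projector on the ground state of atom $n$, and let $M=\sum_nQ_n$. We call the eigenspace $M=k$ \emph{sector $k$}. For a row vector $v$ define
\[
S_v=\sum_nv_n\sigma_n,\qquad E_v=\sum_{n,m}v_nA_{nm}Q_n\sigma_m .
\]
Both operators raise $M$ by one. The adjoint of Eq.~\eqref{eq:me} is
\[
\cL^\dagger O=\sum_{n,m}\Big(A_{nm}[\sigma_n^\dagger,O]\sigma_m+(A^\dagger)_{nm}\sigma_n^\dagger[O,\sigma_m]\Big).
\]
With $[\sigma_n^\dagger,\sigma_n]=1-2Q_n$, it gives the exact relations
\begin{equation}
\cL^\dagger S_v=S_{vA}-2E_v,\qquad
\cL^\dagger(S_v^\dagger S_v)=S_v^\dagger\,\cL^\dagger S_v+\text{H.c.}
\label{eq:heis}
\end{equation}
Let $v_j(\tau)$ be the rows of $B(\tau)$, so that $\partial_\tau v_j=v_jA$, and set
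\[
W_\tau=\sum_jS_{v_j(\tau)}^\dagger S_{v_j(\tau)}\ge0 .
\]
Then $R=\langle W_0\rangle$ and $\cL^\dagger M=W_0$.

For vectors $\phi_1,\dots,\phi_N$ in sector $k$,
\begin{equation}
\Big\|\sum_m\sigma_m\phi_m\Big\|^2\le(k+1)\sum_m\|\phi_m\|^2 .
\label{eq:create}
\end{equation}
To see this, take the inner product with a unit vector $\phi'$ in sector $k+1$, and use the Cauchy--Schwarz inequality with $\sum_m\|\sigma_m^\dagger\phi'\|^2=k+1$. In particular,
\begin{equation}
W_\tau\le\|B(\tau)\|_{\HS}^2(M+1)\le u(\tau)^2(M+1),\qquad R\le\langle M+1\rangle .
\label{eq:W}
\end{equation}

Next, $Q_n\sigma_m=\sigma_mQ_n+\delta_{nm}\sigma_m$ and $A_{nn}=1/(2N)$, so
\[
E_v=\sum_m\sigma_m\sum_nA_{nm}v_nQ_n+\frac{S_v}{2N}.
\]
For a unit vector $\phi$ in sector $k$, Eq.~\eqref{eq:create} gives
\[
\|E_v\phi\|^2\le2(k+1)\Big[\|A\|^2\sum_n|v_n|^2\bra\phi Q_n\ket\phi+\frac{\|v\|^2}{4N^2}\Big].
\]
Now sum over the rows $v=v_j(\tau)$. The sum over $j$ and $n$ becomes an average of $\|B(\tau)P_X\|_{\HS}^2$ over sets $X$ of $k$ atoms. Lemma~\ref{lem:linear} and $\|A\|\le K+\frac12$ therefore imply
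\begin{equation}
\sum_j\|E_{v_j(\tau)}\phi\|^2\le Ce^{2b\tau}N^{-2\theta}(k+1)^{1+2\theta}.
\label{eq:E}
\end{equation}
By Eq.~\eqref{eq:heis}, $(\cL^\dagger-\partial_\tau)W_\tau=-2\sum_jS_{v_j}^\dagger E_{v_j}+\text{H.c.}$ This operator commutes with $M$. Applying Eqs.~\eqref{eq:W} and~\eqref{eq:E} in each sector, we obtain
\begin{equation}
(\cL^\dagger-\partial_\tau)W_\tau\le Ce^{2b\tau}N^{-\theta}(M+1)^{1+\theta}.
\label{eq:Werr}
\end{equation}

\subsection*{Upper bounds}

\begin{lemma}\label{lem:tail}
Let the initial state lie in sector $0$ or in sector $1$. For all $T\ge0$ and $y>0$, the distribution of $M$ at time $T$ obeys
\begin{equation}
\Pr(M+1\ge y)\le\frac{C\mu(T)}{y},\qquad
\mu(T)=e^{2aT}+\int_0^Te^{2a(T-s)}u(s)^2ds .
\label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
The argument is an operator form of the maximal inequality for supermartingales. First let $y\le\delta_0N$, where $\delta_0=\delta_0(K,g_0)$ is chosen below. Introduce the barrier $\ell(t)=ye^{-2a(T-t)}$. If $\ell(0)\le2$, then $2\mu(T)/y\ge1$ and there is nothing to prove. So assume $\ell(0)>2$.

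Let $\Pi_t$ be the projector on $M+1<\ell(t)$, and let $\mathcal K\rho=\sum_{n,m}\Gamma_{nm}\sigma_m\rho\sigma_n^\dagger$ be the jump term of $\cL$. Define $\tilde\rho$ by discarding the jumps that reach the barrier:
\[
\dot{\tilde\rho}=\cL\tilde\rho-\Xi_t,\qquad
\Xi_t=(1-\Pi_t)\,\mathcal K\tilde\rho,\qquad \tilde\rho(0)=\rho(0).
\]
In the expansion of $\rho$ in jump times, each term is positive and lies in a single sector. The expansion of $\tilde\rho$ either keeps such a term or deletes it. Hence $0\le\tilde\rho\le\rho$ and $\Xi_t\ge0$. Since $\ell$ increases, $\tilde\rho(t)$ is supported in the range of $\Pi_t$. It follows that
\begin{equation}
\Pr(M+1\ge y)\le1-\tr\tilde\rho(T)=\int_0^T\tr\Xi_t\,dt .
\label{eq:loss}
\end{equation}

Consider the positive operator
\[
V_t=\frac{M+1}{\ell(t)}+\int_t^T\frac{W_{s-t}}{\ell(s)}\,ds\;\ge\;1-\Pi_t .
\]
In $(\partial_t+\cL^\dagger)V_t$, the term $\cL^\dagger M/\ell(t)=W_0/\ell(t)$ cancels the contribution of the lower limit of the integral. On the range of $\Pi_t$, Eq.~\eqref{eq:Werr} then gives
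\[
(\partial_t+\cL^\dagger)V_t\le\frac{M+1}{\ell(t)}
\left[-2a+C\Big(\frac yN\Big)^{\theta}e^{-2a\theta(T-t)}\int_0^{T-t}e^{4\epsilon\tau}d\tau\right].
\]
Because $2a\theta\ge4\epsilon$, the bracket is at most $-g_0+C\delta_0^\theta/(4\epsilon)$. We choose $\delta_0$ to make this negative. Then
\[
\frac{d}{dt}\tr(V_t\tilde\rho)\le-\tr(V_t\Xi_t)\le-\tr\Xi_t .
\]
The right side of Eq.~\eqref{eq:loss} is thus at most $\tr[V_0\rho(0)]$, which by Eq.~\eqref{eq:W} is at most $2\mu(T)/y$.

For $\delta_0N<y\le N+1$, use the bound already proved at $\delta_0N$ and enlarge $C$. For $y>N+1$ the probability vanishes.
\end{proof}

Suppose $g\le g_0$. Lemma~\ref{lem:linear}(i) gives $\mu(T)\le Ce^{2bT}\le Ce^{3g_0T}$. Summing Eq.~\eqref{eq:tail} over $y=1,\dots,N+1$ and using $R\le\langle M+1\rangle$ proves Theorem~\ref{thm:main}(b).

From now on suppose $g\ge g_0$. Equation~\eqref{eq:delay} follows from Lemma~\ref{lem:linear}(i). Parts (i) and (ii) of that lemma give $\mu(T)\le Cu(T)^2$. Since $\min(1,x)\le x^{3/4}$,
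\[
R(t)\le\sum_{y=1}^{N+1}\Big(\frac{Cu(t)^2}{y}\Big)^{3/4}\le CN\Big(\frac{u(t)^2}{N}\Big)^{3/4}.
\]
Lemma~\ref{lem:linear}(ii) with $T=t_*$ now gives Eq.~\eqref{eq:upper}. Finally, set $\beta=\frac12+\theta<1$. Integrating the tail bound gives, for initial states in sector $0$ or $1$,
\begin{equation}
\langle(M+1)^\beta\rangle_t\le\int_0^\infty\beta y^{\beta-1}\min\Big\{1,\frac{Cu(t)^2}{y}\Big\}dy\le Cu(t)^{2\beta}.
\label{eq:moment}
\end{equation}

\subsection*{Lower bound}

\begin{lemma}\label{lem:amp}
If $g\ge g_0$, there is a constant $C_2=C_2(K,g_0)$ such that, for all $T\ge0$,
\begin{equation}
\sqrt{R(T)}\ge\|B(T)\|-C_2\,u(T)\Big(\frac{u(T)^2}{N}\Big)^{\theta}.
\label{eq:amp}
\end{equation}
\end{lemma}

\begin{proof}
Choose a unit row vector $w$ with $\|wB(T)\|=\|B(T)\|$, and set $v(\tau)=wB(\tau)$. The state $\ket\phi=S_{v(T)}\ket{{\Uparrow}}/\|B(T)\|$ is a unit vector in sector $1$. Let $\rho(t)$, $\rho'(t)$, and $\chi(t)$ be the results of applying $e^{\cL t}$ to $\ket{{\Uparrow}}\bra{{\Uparrow}}$, $\ket\phi\bra\phi$, and $\ket{{\Uparrow}}\bra\phi$, respectively. A Kraus decomposition of $e^{\cL t}$ and the Cauchy--Schwarz inequality give, for any operators $O_1$ and $O_2$,
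\begin{equation}
|\tr(O_2^\dagger O_1\chi)|^2\le\tr(O_1^\dagger O_1\rho)\,\tr(O_2^\dagger O_2\rho').
\label{eq:CS}
\end{equation}

Consider $f(t)=\tr[S_{v(T-t)}\chi(t)]$, for which $f(0)=\|B(T)\|$. Since $S_{v(0)}=\sum_jw_jS_{v_j(0)}$, we have $S_{v(0)}^\dagger S_{v(0)}\le W_0$. Equation~\eqref{eq:CS} with $O_2=1$ then gives $|f(T)|^2\le R(T)$.

By Eq.~\eqref{eq:heis}, $\dot f=-2\tr[E_{v(T-t)}\chi(t)]$. Apply Eq.~\eqref{eq:CS} with
\[
O_1=(M+1)^{-\beta/2}E_{v(T-t)},\qquad O_2=(M+1)^{\beta/2}.
\]
Since $E_{v}=\sum_jw_jE_{v_j}$, Eq.~\eqref{eq:E} implies $O_1^\dagger O_1\le Ce^{2b(T-t)}N^{-2\theta}(M+1)^\beta$. Equation~\eqref{eq:moment}, used for both $\rho$ and $\rho'$, and Lemma~\ref{lem:linear}(ii) now give
\[
|\dot f(t)|\le CN^{-\theta}e^{b(T-t)}u(t)^{1+2\theta}
\le CN^{-\theta}u(T)^{1+2\theta}e^{-[a(1+2\theta)-b](T-t)} .
\]
Here $a(1+2\theta)-b=2a\theta-2\epsilon\ge2\epsilon$. Integration over $0\le t\le T$ proves the lemma.
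\end{proof}

It remains to choose the time. By Lemma~\ref{lem:linear}(ii) there is a $\tau=\tau(K,g_0)$ such that $u(T-\tau)^2\le\frac12u(T)^2$ for all $T\ge\tau$. Fix $0<\delta\le1$ with $C_2\delta^\theta\le1/\sqrt{8\tau}$. If $\delta N<e^\tau$, then $N$ and $t_*$ are bounded, and Eq.~\eqref{eq:lower} holds at $t=0$.

Otherwise let $T\le t_*$ be the first time at which $u(T)^2=\delta N$. Then $T\ge\tau$ because $u(T)^2\le e^T$, and $t_*-T\le C$ by Lemma~\ref{lem:linear}(ii). Equation~\eqref{eq:UU} gives
\[
\int_{T-\tau}^T\|B(t)\|^2dt\ge u(T)^2-u(T-\tau)^2\ge\tfrac12\delta N .
\]
So $\|B(t)\|^2\ge\delta N/(2\tau)$ at some $t\in[T-\tau,T]$. At that time $u(t)^2\le\delta N$, and Lemma~\ref{lem:amp} gives $R(t)\ge\delta N/(8\tau)$. This proves Eq.~\eqref{eq:lower} and completes the proof of Theorem~\ref{thm:main}.

\section{Estimates for point dipoles}
\label{app:dipole}

In this appendix $C$ denotes absolute constants.

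\subsection*{Strength of the interaction}

Let $\Phi(\bm r)=(1-3\eta)/r^3$. For all separations, Eq.~\eqref{eq:free} differs from $3\Phi(\bm r_n-\bm r_m)/(4Nk_0^3)$ by at most $C/(N\xi)$. The $j$th nearest neighbor of an atom is at a distance of at least $j^{1/3}d/C$. The absolute row sums of the difference are therefore at most $C\nu^{-1/3}$.

For the static part we use the Calder\'on--Zygmund theorem~\cite{Stein}. It states that principal-value convolution is bounded on $L^4(\mathbb R^3)$ if the kernel is smooth away from the origin, homogeneous of degree $-3$, and of mean zero on spheres. The kernel $\Phi$ has these properties.

Surround each atom by a ball of radius $d/2$ and volume $V$. Given a vector $f$, let $\bar f$ equal $f_n$ on ball $n$ and vanish elsewhere. The function $\Phi$ is harmonic away from the origin, and its principal-value integral over a ball vanishes at interior points [see Eq.~\eqref{eq:J0} below]. By the mean value property, the average of $\Phi*\bar f$ over ball $n$ is exactly $V\sum_{m\ne n}\Phi(\bm r_n-\bm r_m)f_m$. Jensen's inequality and the Calder\'on--Zygmund bound show that the static part of $J$ has $\|\cdot\|_4$ norm at most $C/(Nk_0^3V)\le C/\nu$. This proves Eq.~\eqref{eq:CZ}.

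\subsection*{Bright mode of the sphere}

Measure lengths in units of $L$, so that the atoms sit at points $\bm x_n$ of the unit ball $\Omega$. Expanding Eq.~\eqref{eq:free} gives $J=\kappa^{-3}J_0+\kappa^{-1}J_1+O(\kappa)$ in operator norm, uniformly in $N$, where for $n\ne m$
\begin{equation}
(J_0)_{nm}=\frac{3}{4N}\frac{1-3\eta}{|\bm x_n-\bm x_m|^3},\qquad
(J_1)_{nm}=-\frac{3}{8N}\frac{1+\eta}{|\bm x_n-\bm x_m|}.
\end{equation}
Let $\mathcal J_0$ and $\mathcal J_1$ be the integral operators obtained by replacing $N^{-1}\sum_m$ with the principal-value integral $\frac{3}{4\pi}\int_\Omega d^3y$. As for the magnetostatic modes of a ferromagnetic sphere~\cite{Walker}, the relevant functions are polynomials.

The identity $\partial_z^2r^{-1}=-\Phi-\frac{4\pi}{3}\delta(\bm r)$ gives
\[
\mathcal J_0f=-\frac94\Big(\partial_z^2\mathcal V[f]+\frac f3\Big),\qquad
\mathcal V[f](\bm x)=\frac1{4\pi}\int_\Omega\frac{f(\bm y)}{|\bm x-\bm y|}d^3y .
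\]
Write $r=|\bm x|$, $Y=3z^2-r^2$, and $\mathcal P=\operatorname{span}\{1,r^2,Y\}$. Inside the ball,
\[
\mathcal V[1]=\frac12-\frac{r^2}{6},\qquad
\mathcal V[r^2]=\frac14-\frac{r^4}{20},\qquad
\mathcal V[Y]=Y\Big(\frac1{10}-\frac{r^2}{14}\Big).
\]
Differentiating, we find
\begin{equation}
\mathcal J_01=0,\qquad
\tfrac49\mathcal J_0r^2=\tfrac2{15}Y,\qquad
\tfrac49\mathcal J_0Y=\tfrac23r^2+\tfrac4{21}Y-\tfrac25 .
\label{eq:J0}
\end{equation}
Thus $\mathcal J_0$ is invertible on $\mathcal P$ modulo constants.

Moreover, $\mathcal J_11\in\mathcal P$. Indeed, $(1+\eta)/|\bm x-\bm y|=2/|\bm x-\bm y|-\partial_z^2|\bm x-\bm y|$. The function $\int_\Omega|\bm x-\bm y|\,d^3y$ is radial and regular, with Laplacian $8\pi\mathcal V[1]$, so inside the ball it is a quadratic polynomial in $r^2$. Consequently there are a real $f\in\mathcal P$ and a real number $\omega_1$, both independent of $\kappa$, such that
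\begin{equation}
\mathcal J_0f+\mathcal J_11=\omega_1 .
\label{eq:corrector}
\end{equation}

We now return to the lattice. For $p\in\mathcal P$, we claim that the root mean square over the atoms of $J_0p-\mathcal J_0p$ tends to zero as $N\to\infty$. Fix $0<s<1$. At a site with $|\bm x_n|\le1-s$, split the sum and the integral at distance $s$ from $\bm x_n$. In the inner part, the term proportional to $p(\bm x_n)$ vanishes, by cubic symmetry for the sum and by spherical symmetry for the integral. The remainder is $O(s)$ because $p$ is Lipschitz. The outer part is a Riemann sum, which converges uniformly in $n$.

The sites with $|\bm x_n|>1-s$ form a fraction $O(s)$ of the sample for large $N$. By the preceding subsection, $\|J_0\|_4\le C$. H\"older's inequality then bounds their contribution to the root mean square by $O(s^{1/4})$. Letting $N\to\infty$ and then $s\to0$ proves the claim. The same conclusion holds for $J_11-\mathcal J_11$, since that kernel is integrable and has bounded row sums.

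Equations~\eqref{eq:J0} and~\eqref{eq:corrector} now give, in root mean square,
\[
J(1+\kappa^2f)=\kappa^{-3}J_01+\kappa^{-1}(J_0f+J_11)+O(\kappa)
=\frac{\omega_1}{\kappa}(1+\kappa^2f)+O(\kappa)+o(1),
\]
where $o(1)$ vanishes as $N\to\infty$ at fixed $\kappa$. Let $\psi$ be the unit vector proportional to $1+\kappa^2f(\bm x_n)$. By Eq.~\eqref{eq:free}, $\|\Gamma-\psi\psi^\dagger\|=O(\kappa^2)$. So for small $\kappa$ and all large $N$, $\psi$ satisfies Lemma~\ref{lem:quasi} with $\omega=\omega_1/\kappa$ and $\Delta\le C\kappa$.

\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{FHM} R. Friedberg, S. R. Hartmann, and J. T. Manassah, Phys. Lett. A \textbf{40}, 365 (1972).
\bibitem{FH} R. Friedberg and S. R. Hartmann, Phys. Rev. A \textbf{10}, 1728 (1974).
\bibitem{Gross} M. Gross and S. Haroche, Phys. Rep. \textbf{93}, 301 (1982).
\bibitem{Brooke} P. G. Brooke, K.-P. Marzlin, J. D. Cresser, and B. C. Sanders, Phys. Rev. A \textbf{77}, 033844 (2008); arXiv:0711.1011.
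\bibitem{Malz} D. Malz, R. Trivedi, and J. I. Cirac, arXiv:2202.05197.
\bibitem{Bassler} N. S. Bassler, J. Lyne, and J. Cuerda, arXiv:2607.28034.
\bibitem{Winter} L. Winter, J. Kumlin, T. Pohl, and A. Nunnenkamp, arXiv:2605.16131.
\bibitem{Masson} S. J. Masson and A. Asenjo-Garcia, Nat. Commun. \textbf{13}, 2285 (2022).
\bibitem{Robicheaux} F. Robicheaux, Phys. Rev. A \textbf{104}, 063706 (2021).
\bibitem{Mok} W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill, and A. Asenjo-Garcia, arXiv:2406.00722.
\bibitem{Rusconi} C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. J\"ager, and A. Asenjo-Garcia, arXiv:2604.24680.
\bibitem{Holzinger} R. Holzinger and S. F. Yelin, arXiv:2506.12649.
\bibitem{Zhang} X. H. H. Zhang, D. Malz, and P. Rabl, arXiv:2510.13671.
\bibitem{Glauber} R. Glauber and F. Haake, Phys. Lett. A \textbf{68}, 29 (1978).
\bibitem{Polder} D. Polder, M. F. H. Schuurmans, and Q. H. F. Vrehen, Phys. Rev. A \textbf{19}, 1192 (1979).
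\bibitem{Julsgaard} B. Julsgaard and K. M{\o}lmer, arXiv:1209.4167.
\bibitem{Guo} Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. \textbf{48}, 861 (1995).
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{26}, 1817 (1982).
\bibitem{Lehmberg} R. H. Lehmberg, Phys. Rev. A \textbf{2}, 883 (1970).
\bibitem{Coffey} B. Coffey and R. Friedberg, Phys. Rev. A \textbf{17}, 1033 (1978).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{VanLoan} C. Van Loan, SIAM J. Numer. Anal. \textbf{14}, 971 (1977).
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, Princeton, 1970), Chap.~II.
\bibitem{Walker} L. R. Walker, Phys. Rev. \textbf{105}, 390 (1957).
\end{thebibliography}
\end{document}
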